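# A SHORT PROOF OF THE CELL STRUCTURE OF TOPOLOGICAL JACOBI FORMS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof of the theorem of Bauer and Meier that $\mathrm{TJF}_m\simeq \mathrm{TMF}\wedge P^m$, where $P^m$ is the cofiber of the reduced circle transfer. The proof is integral and treats all indices and stabilization maps at once. It uses neither Serre duality for spectral elliptic curves nor global homotopy theory.

## Contents

1. Definitions and main results
2. Riemann–Roch and the splitting of the transfer
3. Identifying $\mathrm{TJF}_m$ via the splitting

Appendix A. Standard properties of the circle transfer

References

---

Bauer and Meier [BM25] introduced the spectra $\mathrm{TJF}_m$ of topological Jacobi forms, which receive the topological elliptic genera of Lin and Yamashita [LY24]. Their main structural theorem identifies $\mathrm{TJF}_m$ with the smash product of TMF and an explicit finite spectrum $P^m$. It underlies the calculations in [BM25, LTY25, Tom26] and the connective theory in [BY26]. This paper gives a simpler proof of that theorem.

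The Adams isomorphism presents $\mathrm{TJF}_m$ as the cofiber of a map
$$\mathrm{TMF}\wedge\Sigma\mathbf{C}P^{m-1}_+\longrightarrow \mathrm{TJF}_0\simeq\mathrm{TMF}\vee\Sigma\,\mathrm{TMF},$$
where the splitting of the target is due to Gepner and Meier [GM23]. The difficulty is to identify the two components of this map. In [BM25], the first is identified using the global refinement of TMF from [GLP24]. The second is identified using Serre duality for the universal spectral elliptic curve from [GKMP25]. Tominaga's account for $m\geq1$ [Tom26, Theorem 1.1] starts from the same cofiber and compares it with a stunted projective space.

We also start from this cofiber, but we avoid computing the map. Writing its source as above requires a trivialization of the circle action on the spectrum underlying equivariant TMF, and we are free to choose one. The new observation is that *the second component of the map is itself adjoint to such a trivialization*. With that choice, the second component is the collapse map by construction, and the first is the transfer by naturality.

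Apart from the construction of equivariant TMF, which enters the definition of $\mathrm{TJF}_m$, the inputs are the Adams isomorphism and the classical Riemann–Roch theorem for a divisor of degree one. Section 2 is essentially the argument for [GM23, Theorem 10.1], included to keep the proof self-contained. Appendix A is standard. The new argument is in Section 3.

## 1. Definitions and main results

We work in $\infty$-categories and suppress $\Sigma^\infty$. Let $T$ be the circle group and $\rho$ its standard complex representation. Write $S(m\rho)$ for the unit sphere and $S^{m\rho}$ for the one-point compactification of $m\rho$. There are cofiber sequences
$$S(m\rho)_+\to S^0\to S^{m\rho}\qquad(m\geq0),\tag{1.1}$$
functorial in $m$. We have $S(m\rho)/T=\mathbf{C}P^{m-1}$, with $\mathbf{C}P^{-1}=\emptyset$, and we take $ET=S(\infty\rho)$.

For a genuine $T$-spectrum $Y$, denote the underlying spectrum, the fixed points and the homotopy orbits by $Y^e$, $Y^T$ and $Y_{hT}$. There are natural maps
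$$\pi\colon Y^e\to Y_{hT},\qquad N\colon \Sigma Y_{hT}\to Y^T,\qquad \mathrm{res}\colon Y^T\to Y^e.$$
Here $\pi$ is the projection, res is restriction, and $N$ comes from the Adams isomorphism (Appendix A). We put
$$\mathrm{tr}=N\circ\Sigma\pi\colon\Sigma Y^e\to Y^T\qquad\text{and}\qquad t_Y=\mathrm{res}\circ N\colon\Sigma Y_{hT}\to Y^e.$$
For $Y=S^0$, the second map is the *circle transfer* $t\colon\Sigma\mathbf{C}P^\infty_+\to S^0$. Let $q\colon\mathbf{C}P^\infty_+\to S^0$ be the collapse map. We keep the names $t$ and $q$ for their restrictions to skeleta.

**Definition.** For $1\leq m\leq\infty$, identify the spectrum $\mathbf{C}P^{m-1}$ with the fiber of $q\colon \mathbf{C}P^{m-1}_+\to S^0$. The *reduced transfer* is the restriction $\Sigma\mathbf{C}P^{m-1}\to S^0$ of $t$, and $P^m$ is its cofiber. Set $P^0=S^0\vee S^1$.

These are the spectra of [BM25]. They have the uniform description (compare [Tom26, Definition 6.1])
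$$P^m\simeq\mathrm{cofib}\big((t,\Sigma q)\colon\Sigma\mathbf{C}P^{m-1}_+\to S^0\vee S^1\big).\tag{1.2}$$
This is clear for $m=0$. For $m\geq1$, the map $(t,\Sigma q)$ is a map of spectra over $S^1$. It therefore has the same cofiber as the induced map of fibers, which is the reduced transfer. This identification is functorial in $m\geq 1$. Through (1.2), the skeletal inclusions induce maps $P^m\to P^{m+1}$ for all $m\geq0$.

Let $p\colon\mathcal{E}\to\mathcal{M}$ be Lurie's universal oriented spectral elliptic curve [Lur18], with zero section $e$. Thus $\mathrm{TMF}=\Gamma(\mathcal{O}_\mathcal{M})$. Gepner and Meier [GM23, Theorem 8.1 and Proposition 9.2] construct an exact symmetric monoidal functor
$$\mathcal{E}ll\colon\{\text{finite genuine $T$-spectra}\}^{\mathrm{op}}\to\mathrm{QCoh}(\mathcal{E})$$
that sends $T_+\to S^0$ to the restriction $\mathcal{O}_\mathcal{E}\to e_*\mathcal{O}_\mathcal{M}$.

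The exact functor $\Gamma\circ\mathcal{E}ll$ takes values in TMF-modules, so it is represented by a TMF-module $\mathrm{TMF}_T$ in genuine $T$-spectra. By construction, $(\mathrm{TMF}_T)^e=\mathrm{TMF}$, and res is the map $e^*\colon\Gamma(\mathcal{O}_\mathcal{E})\to\mathrm{TMF}$.

**Definition** ([BM25]). For $m\geq0$, put $L_m^{\mathrm{top}}=\mathcal{E}ll(S^{-m\rho})$ and
$$\mathrm{TJF}_m=\Gamma(L^{\mathrm{top}}_m)=(\mathrm{TMF}_T\wedge S^{m\rho})^T.$$
The inclusion $S^{m\rho}\subset S^{(m+1)\rho}$ induces the stabilization map $a\colon L_m^{\mathrm{top}}\to L_{m+1}^{\mathrm{top}}$, and hence $a\colon \mathrm{TJF}_m\to\mathrm{TJF}_{m+1}$. The colimit along these maps is $\mathrm{TJF}_\infty=(a^{-1}\mathrm{TJF}_*)_0$.

Our goal is the following result, which is [BM25, Theorems 1.7 and 3.7].

**Theorem 1.3** (Bauer–Meier). *There are equivalences of* TMF*-modules*
$$\mathrm{TJF}_m\simeq\mathrm{TMF}\wedge P^m\qquad(m\geq0)$$
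*under which $a$ is induced by the map $P^m\to P^{m+1}$ coming from $\mathbf{C}P^{m-1}\subset\mathbf{C}P^m$. Consequently, $\mathrm{TJF}_\infty\simeq\mathrm{TMF}\wedge P^\infty$.*

We deduce it from a statement that does not involve elliptic curves.

**Theorem 1.4** (Section 3). *Let $k$ be an $E_\infty$-ring, let $Y$ be a $k$-module in genuine $T$-spectra, and put $K=Y^e$. Suppose that $\partial\colon Y^T\to\Sigma K$ is a $k$-linear map such that*

1. *$\partial\circ\mathrm{tr}\simeq\mathrm{id}_{\Sigma K}$, and*
2. *$(\mathrm{res},\partial)\colon Y^T\to K\vee\Sigma K$ is an equivalence.*

*Then $(\mathrm{res},\partial)$ extends to an equivalence of sequences of $k$-modules*
$$\big((Y\wedge S^{m\rho})^T\big)_{m\geq0}\simeq\big(K\wedge P^m\big)_{m\geq0}.$$

## 2. Riemann–Roch and the splitting of the transfer

In this section we construct $\partial$ for $Y=\mathrm{TMF}_T$. Let $i=p^*\colon\mathrm{TMF}\to\mathrm{TJF}_0$ be the unit. Since $p\circ e=\mathrm{id}$, we have $\mathrm{res}\circ i\simeq\mathrm{id}$.

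We use the Riemann–Roch theorem in the following form [Del75, §1; KM85, §2.2]. If $C$ is an elliptic curve over a commutative ring $B$, then the constants give an isomorphism $B\cong H^0(C,\mathcal{O}_C(e))$, and $H^s(C,\mathcal{O}_C(e))=0$ for $s>0$.

**Lemma 2.1.** *The composite $a\circ i\colon\mathrm{TMF}\to\mathrm{TJF}_1$ is an equivalence.*

*Proof.* This map is obtained from $\mathcal{O}_\mathcal{M}\to p_*L_1^{\mathrm{top}}$ by taking global sections. It thus suffices to show that $A\to\Gamma(\mathcal{E}_A,L_1^{\mathrm{top}})$ is an equivalence for every étale map $\operatorname{Spec}A\to\mathcal{M}$.

Let $C$ be the elliptic curve over $\pi_0A$ underlying $\mathcal{E}_A$. By flatness, $\pi_n\mathcal{O}_{\mathcal{E}_A}=\mathcal{O}_C\otimes_{\pi_0A}\pi_nA$. Hence the sheaf
$$\mathcal{E}ll(S^\rho)=\mathrm{fib}(\mathcal{O}_\mathcal{E}\to e_*\mathcal{O}_\mathcal{M})$$
has homotopy sheaves $\mathcal{O}_C(-e)\otimes\pi_nA$ on $\mathcal{E}_A$, and it is locally free on a local equation for $e$. The map $a\colon\mathcal{O}_\mathcal{E}\to L_1^{\mathrm{top}}$ is dual to $\mathcal{E}ll(S^\rho)\to\mathcal{O}_\mathcal{E}$. On $\pi_n$, it is therefore the inclusion
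$$\mathcal{O}_C\otimes\pi_nA\subset\mathcal{O}_C(e)\otimes\pi_nA.$$

Each $\pi_nA$ is zero or an invertible $\pi_0A$-module. By Riemann–Roch, the descent spectral sequence
$$H^s(C,\mathcal{O}_C(e)\otimes\pi_nA)\Longrightarrow\pi_{n-s}\Gamma(\mathcal{E}_A,L_1^{\mathrm{top}})$$
is concentrated on the line $s=0$, where it consists of the constants $\pi_nA$. $\square$

**Corollary 2.2.** *For $k=\mathrm{TMF}$ and $Y=\mathrm{TMF}_T$, there is a map $\partial$ satisfying the hypotheses of Theorem 1.4.*

*Proof.* Since $S(\rho)=T$, the sequence (1.1) for $m=1$ and the Adams isomorphism give a cofiber sequence
$$\Sigma\,\mathrm{TMF}\xrightarrow{\ \mathrm{tr}\ }\mathrm{TJF}_0\xrightarrow{\ a\ }\mathrm{TJF}_1;$$
see (A.1). By Lemma 2.1, the map $(i,\mathrm{tr})\colon\mathrm{TMF}\vee\Sigma\,\mathrm{TMF}\to\mathrm{TJF}_0$ is an equivalence. Let $\partial$ be its inverse followed by the projection to $\Sigma\,\mathrm{TMF}$. Then $\partial\circ i\simeq0$ and $\partial\circ\mathrm{tr}\simeq\mathrm{id}$. The composite
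$$(\mathrm{res},\partial)\circ(i,\mathrm{tr})\simeq\begin{pmatrix}\mathrm{id}&\mathrm{res}\circ\mathrm{tr}\\0&\mathrm{id}\end{pmatrix}$$
is an equivalence, and hence so is $(\mathrm{res},\partial)$. $\square$

## 3. Identifying $\mathrm{TJF}_m$ via the splitting

Let $k$, $Y$, $K$ and $\partial$ be as in Theorem 1.4. All maps and homotopies in this section are $k$-linear. We also write $Y$ for the underlying $k$-module with $T$-action, an object of $\mathrm{Fun}(BT,\mathrm{Mod}_k)$. Let $K^{\mathrm{triv}}$ denote $K$ with the trivial action, so that $(K^{\mathrm{triv}})_{hT}=K\wedge\mathbf{C}P^\infty_+$.

**Lemma 3.1.** *There is an equivalence $\varphi\colon Y\to K^{\mathrm{triv}}$ in $\mathrm{Fun}(BT,\mathrm{Mod}_k)$ such that*
$$\partial\circ N\simeq(K\wedge\Sigma q)\circ\Sigma\varphi_{hT}\qquad\text{and}\qquad\mathrm{res}\circ N\simeq(K\wedge t)\circ\Sigma\varphi_{hT}.$$

*Proof.* Taking homotopy orbits is left adjoint to giving a module the trivial action. The unit of this adjunction has underlying map $\pi$, and the counit at $K$ is $K\wedge q$. Define $\varphi$ to be the adjoint of
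$$u=\Sigma^{-1}(\partial\circ N)\colon Y_{hT}\to K.$$
Then $u\simeq(K\wedge q)\circ\varphi_{hT}$, which is the first formula.

The underlying map of $\varphi$ is
$$\varphi^e\simeq u\circ\pi=\Sigma^{-1}(\partial\circ\mathrm{tr})\simeq\mathrm{id}_K,$$
so $\varphi$ is an equivalence.

Finally, $t_Y=\mathrm{res}\circ N$ is natural for maps of modules with $T$-action, and $t_{K^{\mathrm{triv}}}\simeq K\wedge t$ (Appendix A, (2) and (3)). Naturality for $\varphi$ gives
$$(K\wedge t)\circ\Sigma\varphi_{hT}\simeq\varphi^e\circ t_Y\simeq\mathrm{res}\circ N.\qquad\square$$

*Proof of Theorem 1.4.* Consider the diagram
$$\begin{array}{ccccc}
\Sigma(Y\wedge S(m\rho)_+)_{hT}&\longrightarrow&\Sigma Y_{hT}&\xrightarrow{\quad N\quad}&Y^T\\[2pt]
\big\downarrow{\scriptstyle\Sigma(\varphi\wedge\mathrm{id})_{hT}}&&\big\downarrow{\scriptstyle\Sigma\varphi_{hT}}&&\big\downarrow{\scriptstyle(\mathrm{res},\partial)}\\[2pt]
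K\wedge\Sigma\mathbf{C}P^{m-1}_+&\longrightarrow&K\wedge\Sigma\mathbf{C}P^\infty_+&\xrightarrow{K\wedge(t,\Sigma q)}&K\wedge(S^0\vee S^1).
\end{array}$$
The left square is induced by $\varphi$ and $S(m\rho)_+\to S^0$. It is functorial in $m$, and its lower map is the skeletal inclusion. The right square commutes by Lemma 3.1 and does not depend on $m$. All three vertical maps are equivalences.

The cofiber of the upper composite is $(Y\wedge S^{m\rho})^T$ by (A.1). The cofiber of the lower composite is $K\wedge P^m$ by (1.2). Both identifications are functorial in $m$, so passing to cofibers gives the required equivalence of sequences. $\square$

*Proof of Theorem 1.3.* By Corollary 2.2, Theorem 1.4 applies to $Y=\mathrm{TMF}_T$. This gives the equivalences for finite $m$ together with their compatibility with $a$. Taking the colimit gives the case $m=\infty$. $\square$

*Remark* 3.2. Since $(\mathrm{res},\partial)\circ i\simeq(\mathrm{id},0)$, the map $a^m\circ i\colon \mathrm{TMF}\to\mathrm{TJF}_m$ corresponds to the inclusion of the bottom cell of $P^m$.

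*Remark* 3.3. The unit $i$ also trivializes the $T$-action on TMF. In that trivialization, $u$ is a class in $\mathrm{TMF}^0(\mathbf{C}P^\infty)$ restricting to $1$ on a point. The role of duality in [BM25] is to show that this class is $1$ on every $\mathbf{C}P^{m-1}$. Our argument neither uses nor proves this, and we do not compare our equivalence with theirs. The class is a unit in any case, and the choice of $\varphi$ absorbs it.

## Appendix A. Standard properties of the circle transfer

We record the classical facts used above. Call a genuine $T$-spectrum $Y$ *free* if $Y\wedge ET_+\to Y$ is an equivalence. For example, $Y\wedge S(m\rho)_+$ is free for every $Y$.

**(1) The Adams isomorphism.** There is a natural equivalence $\Sigma Y_{hT}\simeq(Y\wedge ET_+)^T$ [LMS86, Theorem II.7.1]. The suspension comes from the adjoint representation of $T$, which is trivial and one-dimensional. The map $N$ is this equivalence followed by $(Y\wedge ET_+)^T\to Y^T$. In particular, $N$ is an equivalence when $Y$ is free.

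By naturality of $N$, the map $(Y\wedge S(m\rho)_+)^T\to Y^T$ is thus identified with the composite displayed below. So (1.1) gives
$$(Y\wedge S^{m\rho})^T\simeq\mathrm{cofib}\Big(\Sigma(Y\wedge S(m\rho)_+)_{hT}\to\Sigma Y_{hT}\xrightarrow{N}Y^T\Big),\tag{A.1}$$
functorially in $m$. For $m=1$ we have $(Y\wedge T_+)_{hT}\simeq Y^e$, the first arrow is $\Sigma\pi$, and the composite is tr.

**(2) Naturality of $t_Y$.** The forgetful functor from genuine $T$-spectra to $\mathrm{Fun}(BT,\mathrm{Sp})$ restricts to an equivalence on the free $T$-spectra (see [LMS86, §II.2]). Restricting $\mathrm{res}\circ N$ to free $T$-spectra therefore defines a natural transformation
$$t_Z\colon\Sigma Z_{hT}\to Z^e\qquad(Z\in\mathrm{Fun}(BT,\mathrm{Sp})).$$
If $Z$ underlies an arbitrary genuine $T$-spectrum $Y$, then $t_Z$ agrees with $t_Y$. This follows from naturality for $Y\wedge ET_+\to Y$, which induces equivalences on underlying spectra and on homotopy orbits.

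**(3) Trivial actions and modules.** A natural transformation between colimit-preserving functors $\mathrm{Sp}\to\mathrm{Sp}$ is determined by its value on $S^0$. Hence $t_{K^{\mathrm{triv}}}\simeq K\wedge t$, naturally in the spectrum $K$.

All functors in this appendix are colimit-preserving functors between presentable stable $\infty$-categories. Tensoring with $\mathrm{Mod}_k$ therefore carries these functors, their natural transformations and the identities above over to $k$-modules.
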